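\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\NJ}{\ensuremath{\mathrm{NJ}}}
\newcommand{\NJe}{\ensuremath{\mathrm{NJ}^{=}}}
\newcommand{\NJt}{\ensuremath{\mathrm{NJ}^{2}}}
\newcommand{\muNJ}{\ensuremath{\mu\mathrm{NJ}}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\proj}{\mathit{proj}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rew}{\rightsquigarrow}

\title{Fixed-Point Definitions Preserve\\ Strong Normalizability in Deduction Modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baelde and Nadathur extended deduction modulo with least and greatest fixed points and closed-world equality. They proved the resulting calculus strongly normalizable whenever the congruence has a syntactic pre-model. We replace this sufficient condition by a necessary and sufficient one, for every congruence whose defining equations do not mention fixed points: the calculus is strongly normalizable exactly when its fixed-point-free fragment is. If the equations do not mention equality either, strong normalizability of plain deduction modulo is enough for all proofs whose unifiers match unambiguously, and recursive definitions that use fixed points can then be added. We exhibit a convergent system of two rewrite rules that meets our criterion but has no syntactic pre-model. Counterexamples show that the restrictions on the equations and on the unifiers cannot be dropped.
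\end{abstract}

\section{Introduction}

\noindent Inductive and coinductive predicates can be brought into a logic through fixed-point combinators. The natural numbers, for instance, are described by
\[ \nat := \mu\,(\lambda p\lambda x.\ x=0\vee\exists y.\ x=s\,y\wedge p\,y). \]
Generic rules then supply induction and coinduction, while case analysis comes from \emph{closed-world equality}, which is eliminated by considering the unifiers of an equation. Other predicates are better specified by rewriting, as in the clause
\[ \mathit{red}\ m\ (\mathit{arrow}\ t\ t') \rew \forall n.\ \mathit{red}\ n\ t\supset \mathit{red}\ (\mathit{app}\ m\ n)\ t' \]
for Tait's reducibility. \emph{Deduction modulo}~\cite{DHK} accommodates such clauses by identifying formulas that are related by a congruence~$\equiv$.

Baelde and Nadathur~\cite{BN} combined the two devices in a calculus called \muNJ\ modulo. Their main theorem says that its proofs are strongly normalizable if $\equiv$ has a \emph{syntactic pre-model}, an interpretation by reducibility candidates in which quantifiers range over terms. This is a demanding hypothesis. We shall see that simple type theory fails it, although it is a standard example of a normalizing theory modulo~\cite{DW}. One would prefer to assume only that the theory was strongly normalizable before the new connectives were added.

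In this paper, we show that this assumption is enough. Write \NJe\ for \muNJ\ without fixed points, and \NJ\ for \NJe\ without equality. Our main result, Theorem~\ref{th:main}, has two parts.
\begin{itemize}
\item If $\equiv$ is generated by equations between \NJe\ formulas, then \muNJ\ modulo $\equiv$ is strongly normalizable if and only if \NJe\ modulo $\equiv$ is.
\item If $\equiv$ is generated by equations between \NJ\ formulas, then the \emph{rigid} proofs of \muNJ\ modulo $\equiv$ are strongly normalizable if and only if \NJ\ modulo $\equiv$ is.
\end{itemize}
Rigidity asks that a solution of an eliminated equation match the listed unifiers in only one way, as it does for a first-order most general unifier. No confluence, termination or subject reduction property is assumed. The second part persists under recursive definitions that use fixed points, such as that of $\mathit{red}$. The first part gives normalizability for some recursive definitions that are not well-founded, and thereby refutes the converse of the theorem of~\cite{BN}. For unrestricted equations the preservation property is false: we give rules that are harmless when a predicate is merely a fixed point, and inconsistent when it is the least one.

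The difficulty is that our hypothesis provides no interpretation of formulas. We build one from the proofs of the smaller calculus. A term is reducible at an old formula if some old proof of that formula \emph{bounds} it, meaning that the term normalizes in every context in which that proof does. The other formulas are interpreted by orthogonality with respect to this notion.

Section~\ref{sec:logic} recalls the logic. Section~\ref{sec:red} describes reductions and studies the bounding relation. Section~\ref{sec:sn} proves the main result. Section~\ref{sec:rec} applies it to recursive definitions and gives the counterexamples, and Section~\ref{sec:related} turns to related work.

\section{Deduction Modulo with Equality and Fixed Points}\label{sec:logic}

We recall the calculus of~\cite{BN}, with a lighter notation for equality.

\subsection{Formulas, congruences and proofs}

Terms $t,u,v$ are many-sorted first-order terms or simply typed $\lambda$-terms modulo $\beta\eta$, and they contain no formulas. They come with a congruence $\equiv$ that is stable under substitution. Formulas are given by
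\[ P,Q ::= \top\mid\bot\mid P\supset Q\mid P\wedge Q\mid P\vee Q\mid\forall x.P\mid\exists x.P\mid a\,\vec t\mid t=t'\mid p\,\vec t\mid\mu B\,\vec t\mid\nu B\,\vec t. \]
Here $a$ is a predicate constant, $p$ is a predicate variable, and $B$ is an operator $\lambda p\lambda\vec x.P$ in which $p$ occurs only positively. A predicate $S$ is an expression $\lambda\vec x.P$. Sequents of \muNJ\ have no free predicate variables, and neither do the equations we consider.

A set of equations between formulas \emph{generates} the least congruence that contains their instances and identifies formulas differing by congruent terms. We denote it by $\equiv$ as well, and we read rewrite rules as equations.

The proof terms of \NJ\ are variables $\alpha$ and the following introductions and eliminations:
\begin{gather*}
\pair{}\qquad \lambda\alpha.\pi\qquad\pair{\pi,\pi'}\qquad\inj_i(\pi)\qquad\lambda x.\pi\qquad\pair{t,\pi}\\
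\delta_\bot(\pi)\qquad\pi\,\pi'\qquad\proj_i(\pi)\qquad\delta_\vee(\pi,\alpha.\pi_1,\alpha.\pi_2)\qquad\pi\,t\qquad\delta_\exists(\pi,x.\alpha.\pi').
\end{gather*}
They are typed by the usual rules of intuitionistic natural deduction and by conversion: $\Gamma\vdash\pi:P$ and $P\equiv Q$ give $\Gamma\vdash\pi:Q$.

\subsection{Closed-world equality}

The calculus \NJe\ adds the introduction $\refl:t=t$ and an elimination rule. Let the variables $\vec x$ include those free in $u,v,\vec P,Q$, and abbreviate $[\vec t/\vec x]$ to $[\vec t\,]$. Consider a finite family of tuples $\vec l_i$, and let $\vec y_i$ be the free variables of $\vec l_i$. The family is a \emph{complete set of unifiers} (csu) of $u$ and $v$ if $u[\vec l_i]\equiv v[\vec l_i]$ for all $i$, and $u[\vec t\,]\equiv v[\vec t\,]$ implies $\vec t\equiv\vec l_i[\vec r/\vec y_i]$ for some $i$ and $\vec r$. For every csu there is a rule
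\[ \frac{\Gamma\vdash\pi:u[\vec t\,]=v[\vec t\,]\qquad\Gamma\vdash\vec\rho:\vec P[\vec t\,]\qquad(\vec\alpha:\vec P[\vec l_i]\vdash\pi_i:Q[\vec l_i])_i}
{\Gamma\vdash\delta_=(\pi;\vec t;\vec\rho;(\vec l_i\Rightarrow\vec\alpha.\pi_i)_i):Q[\vec t\,]}. \]
The $i$th branch binds $\vec y_i$ and $\vec\alpha$, and has no other variables. The tuples $\vec t$ and $\vec\rho$ are the suspended substitutions of~\cite{BN}. We omit the annotations $u,v,\vec P,Q$ from the term, since reduction ignores them.

\begin{definition}
A csu is \emph{rigid} if $\vec l_i[\vec r/\vec y_i]\equiv\vec l_j[\vec r\,'/\vec y_j]$ implies $i=j$ and $\vec r\equiv\vec r\,'$. A proof is rigid if all its csus are.
\end{definition}

The empty csu is rigid, and so is a most general unifier of free first-order terms. Modulo any congruence, the unifier $[t/x]$ of $x$ and a term $t$ not containing $x$ is rigid, because each of its variables is itself an entry of the tuple.

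\subsection{Least and greatest fixed points}

The calculus \muNJ\ adds four more rules:
\begin{gather*}
\frac{\Gamma\vdash\pi:B\,(\mu B)\,\vec t}{\Gamma\vdash\mu(B,\vec t,\pi):\mu B\,\vec t}\qquad
\frac{\Gamma\vdash\pi:\mu B\,\vec t\qquad\Gamma,\alpha:B\,S\,\vec x\vdash\pi':S\,\vec x}{\Gamma\vdash\delta_\mu(\pi,\vec x.\alpha.\pi'):S\,\vec t}\\[1ex]
\frac{\Gamma\vdash\pi:S\,\vec t\qquad\Gamma,\alpha:S\,\vec x\vdash\pi':B\,S\,\vec x}{\Gamma\vdash\nu(\pi,\vec x.\alpha.\pi'):\nu B\,\vec t}\qquad
\frac{\Gamma\vdash\pi:\nu B\,\vec t}{\Gamma\vdash\delta_\nu(B,\vec t,\pi):B\,(\nu B)\,\vec t}
\end{gather*}
where $\vec x$ and $\alpha$ are new.

\section{Reducing and Comparing Proof Terms}\label{sec:red}

\subsection{The reduction rules}

Reduction may take place in any subterm, including the branches of $\delta_=$. Its rules are
\begin{gather*}
(\lambda\alpha.\pi)\,\rho\to\pi[\rho/\alpha]\qquad\proj_i\pair{\pi_1,\pi_2}\to\pi_i\qquad\delta_\vee(\inj_i(\rho),\alpha.\pi_1,\alpha.\pi_2)\to\pi_i[\rho/\alpha]\\
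(\lambda x.\pi)\,t\to\pi[t/x]\qquad\delta_\exists(\pair{t,\rho},x.\alpha.\pi)\to\pi[t/x][\rho/\alpha]\\
\delta_=(\refl;\vec t;\vec\rho;(\vec l_i\Rightarrow\vec\alpha.\pi_i)_i)\to\pi_i[\vec r/\vec y_i][\vec\rho/\vec\alpha]\quad\text{whenever }\vec t\equiv\vec l_i[\vec r/\vec y_i]\\
\delta_\mu(\mu(B,\vec t,\pi),\vec x.\alpha.\pi')\to\pi'[\vec t/\vec x]\big[F^+_{Bp\vec t}(\vec x.\beta.\delta_\mu(\beta,\vec x.\alpha.\pi'))\,\pi/\alpha\big]\\
\delta_\nu(B,\vec t,\nu(\pi,\vec x.\alpha.\pi'))\to F^+_{Bp\vec t}(\vec x.\beta.\nu(\beta,\vec x.\alpha.\pi'))\,(\pi'[\vec t/\vec x][\pi/\alpha]).
\end{gather*}
We write $\SN$ for the set of terms without infinite reductions. A calculus is strongly normalizable if all terms typable in it, in any context, are in $\SN$.

The last two rules use \emph{functoriality}. Given $\beta:S\,\vec x\vdash\rho:S'\,\vec x$, the term $F^+_Q(\vec x.\beta.\rho)$ proves $Q[S/p]\supset Q[S'/p]$ when $p$ is positive in $Q$, and $F^-_Q(\vec x.\beta.\rho)$ proves the converse when $p$ is negative. We leave the argument implicit. If $p$ is not free in $Q$ then $F^\epsilon_Q=\lambda\alpha.\alpha$, and otherwise
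\begin{align*}
F^+_{p\vec t}&=\lambda\beta.\rho[\vec t/\vec x]\\
F^\epsilon_{Q_1\supset Q_2}&=\lambda\alpha\lambda\gamma.F^\epsilon_{Q_2}(\alpha\,(F^{-\epsilon}_{Q_1}\gamma))\\
F^\epsilon_{Q_1\wedge Q_2}&=\lambda\alpha.\pair{F^\epsilon_{Q_1}\proj_1(\alpha),F^\epsilon_{Q_2}\proj_2(\alpha)}\\
F^\epsilon_{Q_1\vee Q_2}&=\lambda\alpha.\delta_\vee(\alpha,\gamma.\inj_1(F^\epsilon_{Q_1}\gamma),\gamma.\inj_2(F^\epsilon_{Q_2}\gamma))\\
F^\epsilon_{\forall z.Q}&=\lambda\alpha\lambda z.F^\epsilon_Q(\alpha\,z)\\
F^\epsilon_{\exists z.Q}&=\lambda\alpha.\delta_\exists(\alpha,z.\gamma.\pair{z,F^\epsilon_Q\gamma})\\
F^+_{\mu(Bp)\vec t}&=\lambda\alpha.\delta_\mu(\alpha,\vec z.\gamma.\mu(BS',\vec z,F^+_{Bp(\mu(BS'))\vec z}\,\gamma))\\
F^+_{\nu(Bp)\vec t}&=\lambda\alpha.\nu(\alpha,\vec z.\gamma.F^+_{Bp(\nu(BS))\vec z}\,\delta_\nu(BS,\vec z,\gamma)).
\end{align*}
The last two clauses also define $F^-$, with $S$ and $S'$ exchanged.

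The \emph{skeleton} of $\lambda p.Q$ or $\lambda p\lambda\vec x.Q$ is obtained by replacing with $\top$ each maximal subformula in which neither $p$ nor a predicate variable bound in $Q$ is free. The \emph{rank} is the number of subformula occurrences in the skeleton. In each clause above, the subscripts and annotations on the right have smaller rank than the subscript on the left, and their skeletons are determined by its skeleton. Reduction therefore inspects only the skeleton of an annotation. We identify annotations having the same skeleton, which makes $F$ independent of $S$ and $S'$.

\subsection{From fixed points to second-order quantifiers}

Let \NJt\ extend \NJe\ with formulas $p\,\vec t$ and $\forall p.P$, and with two rules that leave the proof term unchanged. From $\Gamma\vdash\pi:P$ with $p$ not free in $\Gamma$, infer $\Gamma\vdash\pi:\forall p.P$. From $\Gamma\vdash\pi:\forall p.P$, infer $\Gamma\vdash\pi:P[S/p]$. We use the standard impredicative encoding of fixed points~\cite{Geu,Mat}, which commutes with all other constructs:
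\begin{align*}
(\mu B\,\vec t)^*&=\forall p.\ (\forall\vec x.\,(Bp\vec x)^*\supset p\,\vec x)\supset p\,\vec t\\
(\nu B\,\vec t)^*&=\forall q.\ \big(\forall p.\ p\,\vec t\supset(\forall\vec x.\,p\,\vec x\supset(Bp\vec x)^*)\supset q\big)\supset q\\
\delta_\mu(\pi,\vec x.\alpha.\rho)^*&=\pi^*\,(\lambda\vec x\lambda\alpha.\rho^*)\\
\nu(\pi,\vec x.\alpha.\rho)^*&=\lambda\psi.\,\psi\,\pi^*\,(\lambda\vec x\lambda\alpha.\rho^*)\\
\mu(B,\vec t,\pi)^*&=\lambda\phi.\,\phi\,\vec t\,\big(F^+_{Bp\vec t}(\vec x.\beta.\beta\,\phi)^*\,\pi^*\big)\\
\delta_\nu(B,\vec t,\pi)^*&=\pi^*\,\big(\lambda\gamma\lambda\phi.\,F^+_{Bp\vec t}(\vec x.\beta.\lambda\psi.\psi\,\beta\,\phi)^*\,(\phi\,\vec t\,\gamma)\big).
\end{align*}
On proof terms, this is a recursion on the largest rank of an annotation and then on size. It commutes with substitution. Since $F$ only places instances of $\rho$ in a fixed context, $F^\epsilon_Q(\vec x.\beta.\rho)^*=F^\epsilon_Q(\vec x.\beta.\rho^*)^*$.

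\begin{lemma}\label{lem:trans}
If $\Gamma\vdash\pi:P$ in \muNJ, then $\Gamma^*\vdash\pi^*:P^*$ in \NJt\ modulo the translated equations, with the same csus. If $\pi\to\rho$, then $\pi^*\to^+\rho^*$.
\end{lemma}

\begin{proof}
The translation commutes with predicate substitution and preserves conversions. We check the translated fixed-point rules, allowing free predicate variables. The rules for $\delta_\mu$ and $\nu$ follow by instantiating $p$ with $S^*$.

The typing of $(F^\epsilon_Q)^*$ and the two other rules are proved together, by induction on rank. The clauses for $F$ use these only at smaller ranks, so $(F^\epsilon_Q)^*$ has the required type. For $\mu(B,\vec t,\pi)$, assume $\phi:\forall\vec x.(Bp\vec x)^*\supset p\,\vec x$. Then $\beta:(\mu B\,\vec x)^*$ gives $\beta\,\phi:p\,\vec x$, so the functor takes $\pi^*$ to a proof of $(Bp\vec t)^*$, to which $\phi\,\vec t$ applies. For $\delta_\nu$, instantiate $q$ with $(B(\nu B)\vec t)^*$. Here $\beta:p\,\vec x$ gives $\lambda\psi.\psi\,\beta\,\phi:(\nu B\,\vec x)^*$, so the functor takes $\phi\,\vec t\,\gamma$ to a proof of that formula.

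For the second claim, put $\Phi=\lambda\vec x\lambda\alpha.(\pi')^*$. The translations of the two fixed-point redexes reduce to
\[ \Phi\,\vec t\,\big(F^+_{Bp\vec t}(\vec x.\beta.\beta\,\Phi)^*\,\pi^*\big)\qquad\text{and}\qquad F^+_{Bp\vec t}(\vec x.\beta.\lambda\psi.\psi\,\beta\,\Phi)^*\,(\Phi\,\vec t\,\pi^*). \]
Contracting the applications of $\Phi$ to its arguments yields the translated contracta. The other redexes are preserved, and no proof subterm is erased by the translation.
\end{proof}

\subsection{Bounding one term by another}

In this subsection and in Section~\ref{sec:sn}, proof terms are the \emph{untyped} terms of \NJe. For convenience we let the bodies of branches have further free variables, on which substitutions act as usual. We write $\tau$ for a simultaneous substitution of term and proof variables.

Three elementary facts are used freely. Reduction is stable under substitution, so a term is in $\SN$ if one of its instances is. If $\rho\to\rho'$ then $\pi[\rho/\alpha]\to^*\pi[\rho'/\alpha]$. Finally, proof terms that differ only by congruent terms simulate each other step by step.

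A \emph{frame} is an elimination with a hole $\Box$ for its main premise, and a \emph{stack} $E$ is a possibly empty composition of frames. Every term is uniquely $E[H]$, where $H$ is a variable or an introduction. The \emph{components} of $E$ are the other immediate proof subterms of its frames. Those of $E[H]$ are the components of $E$ and the immediate proof subterms of $H$. A \emph{head reduct} is obtained by contracting $H$ with the innermost frame. Part (1) below is a form of the usual perpetuality lemma~\cite{RSSX}.

\begin{lemma}\label{lem:head}
\begin{enumerate}
\item A term is in $\SN$ if its components and its head reducts are.
\item Let $E_1,E_2$ be stacks, with the components of $E_1$ in $\SN$. Suppose that for every introduction $I$ with $E_2[I]\in\SN$, the head reducts of $E_1[I]$ are in $\SN$. Then $E_2[\pi]\in\SN$ implies $E_1[\pi]\in\SN$.
\end{enumerate}
\end{lemma}

\begin{proof}
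(1) Use induction on the reductions of the components. A step $\pi\to\pi'$ that is not a head step occurs in a component. Each head reduct of $\pi'$ is then reached from a head reduct of $\pi$ in zero or more steps, so the induction hypothesis applies to $\pi'$.

(2) Use (1) and induction on the reductions of $\pi\in\SN$. If $\pi$ is a variable there is no head reduct, and if it is an introduction the assumption applies. Otherwise each head reduct is $E_1[\pi']$ with $\pi\to\pi'$, and $E_2[\pi']\in\SN$.
\end{proof}

\begin{definition}
We write $\pi\preceq\rho$ if $E[\rho\tau]\in\SN$ implies $E[\pi\tau]\in\SN$ for all stacks $E$ and substitutions $\tau$.
\end{definition}

This is a preorder, stable under substitution and under placing both sides in a stack. The next statement is a context lemma in the style of~\cite{MT}, proved by Howe's method~\cite{Howe}.

\begin{lemma}\label{lem:ctx}
The relation $\preceq$ is compatible with all proof term constructors.
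\end{lemma}

\begin{proof}
Define $\sqsubseteq$ inductively: $\pi\sqsubseteq c(\rho_1,\dots,\rho_n)$ if $\pi\preceq c(\pi_1,\dots,\pi_n)$ for some $\pi_j\sqsubseteq\rho_j$. Here $c$ is a variable, or a constructor together with its binders and term arguments. This relation is reflexive and compatible. Moreover $\pi\preceq\pi'\sqsubseteq\rho$ implies $\pi\sqsubseteq\rho$, so it contains $\preceq$. By induction on $\rho$, if $\pi\sqsubseteq\rho$ then $\pi\tau\sqsubseteq\rho\tau'$, provided that $\tau,\tau'$ agree on term variables and $\alpha\tau\sqsubseteq\alpha\tau'$ for all $\alpha$.

We claim that $\pi\sqsubseteq\rho\in\SN$ implies $\pi\in\SN$. We use induction on $\rho$ along reducts and proper subterms, which is well-founded on $\SN$. Write $\rho=E[H]$. Unfolding $\sqsubseteq$ along $E$ gives $\pi\preceq\rho'$, where $\rho'$ results from $\rho$ by replacing each component with a term $\sqsubseteq$-below it. By the substitution property, each head reduct of $\rho'$ is $\sqsubseteq$-below a head reduct of $\rho$. The induction hypothesis and Lemma~\ref{lem:head}(1) give $\rho'\in\SN$, whence $\pi\in\SN$.

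Since $\pi\sqsubseteq\rho$ implies $E[\pi\tau]\sqsubseteq E[\rho\tau]$, the claim shows that $\sqsubseteq$ coincides with $\preceq$.
\end{proof}

\section{Preservation of Strong Normalizability}\label{sec:sn}

We treat two settings at once.
\begin{itemize}
\item In \emph{setting I}, the \emph{basic} formulas and proofs are those of \NJe.
\item In \emph{setting II}, they are those of \NJ. The language of \NJt\ may then have additional \emph{defined} predicate constants, which do not occur in basic formulas.
\end{itemize}
We fix a set of equations between basic formulas, and take basic proofs modulo these. The letters $A,R$ denote basic formulas, and $N,G$ denote basic proofs. We write $N\lhd G$ for $\proj_1\pair{N,G}$. It has the type of $N$, and $E[N\lhd G]\in\SN$ implies both $E[N]\in\SN$ and $G\in\SN$.

\begin{definition}
A \emph{world} $W$ is a context of basic formulas that contains a fixed declaration $\omega:\bot$, and in which some declarations $e:t=t'$ may be \emph{marked}. We write $W\le W'$ if $W'$ contains the declarations and marks of $W$. A substitution $\tau$ \emph{respects} $W$ if $e\tau=\refl$ and $t\tau\equiv t'\tau$ for every marked $e:t=t'$. We put
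\[ |A|_W=\{\pi\mid\text{there is a basic proof }W\vdash N:A\text{ with }\pi\tau\preceq N\tau\text{ for all }\tau\text{ respecting }W\}, \]
and say that $N$ \emph{bounds} $\pi$.
\end{definition}

There are no marks in setting II. If $\tau$ respects $W$, so does every composite $\tau\tau'$. Thus $N$ bounds $\pi$ exactly when $E[N\tau]\in\SN$ implies $E[\pi\tau]\in\SN$ for all $E$ and all $\tau$ respecting $W$. The set $|A|_W$ increases with $W$, is downward closed for $\preceq$, and depends only on the congruence class $[A]$ of $A$.

Subterms that reduction may erase need a weaker kind of bound.

\begin{definition}
A term $\pi$ is \emph{safe} at $W$ if there is a basic proof $G$ in context $W$, called a \emph{witness}, such that $G\tau\in\SN$ implies $\pi\tau\in\SN$ for all $\tau$ respecting $W$. Safety of a stack $E$ is defined likewise, the conclusion being that the components of $E\tau$ are in $\SN$.
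\end{definition}

Members of $|A|_W$ are safe, and $\pi$ is safe if $E[\pi]$ is. Witnesses can be paired, so a composition of safe stacks is safe. For the same reason, an introduction or a frame is safe if each component becomes safe under some substitution for the variables bound over it.

Let $D$ be a frame and $I$ an introduction. We say that $D[I]$ \emph{contracts stably} to $\pi$ if, for every $\tau$, each head reduct of $D[I]\tau$ equals $\pi\tau$ up to congruent terms. Every redex of \NJ\ contracts stably to its contractum.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The rules of \NJ, on basic formulas, remain valid when $W\vdash\pi:A$ is read as $\pi\in|A|_W$ and discharged hypotheses are unmarked.
\item If $E$ and $\pi$ are safe at $W$, then $E[\delta_\bot(\pi)]\in|R|_W$.
\item If $D$ and $I$ are safe at $W$, $D[I]$ contracts stably to $\pi$, and $E[\pi]\in|R|_W$, then $E[D[I]]\in|R|_W$.
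\item If $e:t=t'$ is marked in $W$, then $|A[t/x]|_W=|A[t'/x]|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the same rule to bounds for the premises. The result bounds the conclusion by Lemma~\ref{lem:ctx}. Indeed, variables bound by the rule do not occur in $W$, so a substitution respecting $W$ still does so when pushed under the binder.

(2) If $G$ is a common witness, then $\delta_\bot(\omega)\lhd G$ is a bound, because a term $\delta_\bot(\rho)$ is not a redex and forms none with a surrounding frame.

(3) Let $N$ bound $E[\pi]$ and let $G$ be a witness for $D$ and $I$. Suppose that $\tau$ respects $W$ and $E'[(N\lhd G)\tau]\in\SN$. Then $E'[E[\pi]\tau]$ and $G\tau$ are in $\SN$. Hence so are the components and head reducts of $E'[E[D[I]]\tau]$, and Lemma~\ref{lem:head}(1) applies.

(4) Let $N:A[t/x]$ bound $\pi$, and let $\vec z$ be the free variables of $A$ other than $x$. Eliminating an equation between two variables gives the basic proof
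\[ \delta_=(e;\ t,t',\vec z;\ N;\ (y,y,\vec z\Rightarrow\alpha.\alpha)):A[t'/x]. \]
Under any $\tau$ respecting $W$ it reduces to $N\tau$, so it bounds $\pi$. The other inclusion is symmetric.
\end{proof}

\begin{definition}
A \emph{family} $X$ assigns to each world $W$ a set $X_W$ of terms safe at $W$, increasing with $W$. We put
\begin{align*}
X^\perp_W&=\{(E,R)\mid E\text{ is safe at }W\text{, and }E[\pi]\in|R|_{W'}\text{ for all }W'\ge W,\ \pi\in X_{W'}\},\\
X^{\perp\perp}_W&=\{\pi\mid E[\pi]\in|R|_{W'}\text{ for all }W'\ge W,\ (E,R)\in X^\perp_{W'}\}.
\end{align*}
A \emph{candidate} is a family $X$ with $X=X^{\perp\perp}$.
\end{definition}

By Lemma~\ref{lem:basic}(2), $(\delta_\bot(\Box),\bot)\in X^\perp_W$. Hence the members of $X^{\perp\perp}$ are safe, and $X^{\perp\perp}$ is a family. As for any orthogonality, $X\mapsto X^{\perp\perp}$ is a closure operator, so nonempty intersections of candidates are candidates. The set $X^{\perp\perp}_W$ depends only on the $X_{W'}$ with $W'\ge W$. Each $|A|$ is a candidate, since $(\Box,A)\in|A|^\perp_W$.

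\begin{lemma}\label{lem:cand}
Let $Y$ be a candidate and $D$ a frame safe at $W$.
\begin{enumerate}
\item If $\pi$ is safe at $W$ then $\delta_\bot(\pi)\in Y_W$. In particular, $\delta_\bot(\omega)\in Y_W$.
\item If $I$ is safe at $W$ and $D[I]$ contracts stably to a member of $Y_W$, then $D[I]\in Y_W$.
\item Let $X$ be a family with $D[\rho]\in Y_{W'}$ for all $W'\ge W$ and $\rho\in X_{W'}$. Then $D[\pi]\in Y_W$ for all $\pi\in X^{\perp\perp}_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W'\ge W$ and $(E,R)\in Y^\perp_{W'}$. For (1) and (2), apply parts (2) and (3) of Lemma~\ref{lem:basic}. For (3), the assumption gives $(E[D],R)\in X^\perp_{W'}$, so $E[D[\pi]]\in|R|_{W'}$.
\end{proof}

We do not try to prove that $|A\supset A'|$ is the function space from $|A|$ to $|A'|$. Instead, truth values remember whether they come from a basic formula. This is why no assumption on the shape of the equations is needed.

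\begin{definition}\label{def:values}
The \emph{truth values} form the disjoint union of the classes $[A]$, called \emph{basic} values, and the candidates. The candidate $|U|$ underlying a value $U$ is $|A|$ if $U=[A]$, and is $U$ otherwise.

For a binary connective $\circ$, put $[A]\circ[A']=[A\circ A']$. Let $f$ map the terms of some sort to truth values. If there is an $A$ with $f(t)=[A[t/x]]$ for all $t$, put $\forall f=[\forall x.A]$ and $\exists f=[\exists x.A]$. In all other cases the result is $X^{\perp\perp}$, where $X_W$ consists of the following \emph{generators}:
\[ \begin{array}{ll}
U\supset V:&\lambda\alpha.\pi\ \text{ with }\pi[\rho/\alpha]\in|V|_{W'}\text{ for all }W'\ge W,\ \rho\in|U|_{W'}\\
U_1\wedge U_2:&\pair{\pi_1,\pi_2}\ \text{ with }\pi_1\in|U_1|_W\text{ and }\pi_2\in|U_2|_W\\
U_1\vee U_2:&\inj_i(\pi)\ \text{ with }\pi\in|U_i|_W\\
\forall f:&\lambda x.\pi\ \text{ with }\pi[t/x]\in|f(t)|_W\text{ for all }t\\
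\exists f:&\pair{t,\pi}\ \text{ with }\pi\in|f(t)|_W.
\end{array} \]
\end{definition}

Evaluating $f$ at a fresh variable shows that $[\forall x.A]$ and $[\exists x.A]$ depend only on $f$. Generators are safe; for implication, take $\rho=\delta_\bot(\omega)$.

\begin{definition}
A \emph{predicate value} is a map $f$ from tuples of terms to truth values that is invariant under $\equiv$. In setting I it must also be of one of two kinds:
\begin{itemize}
\item \emph{basic}: for some $A$, $f(\vec t)=[A[\vec t/\vec x]]$ for all $\vec t$;
\item \emph{extensional}: all its values are candidates, and $f(\vec u[t/x])_W=f(\vec u[t'/x])_W$ whenever $t=t'$ is marked in $W$.
\end{itemize}
Fix a predicate value $\hat a$ for each defined constant $a$. Given an assignment $\eta$ of predicate values to predicate variables, the value $\sem P_\eta$ of an \NJt\ formula is defined by recursion on its logical size. If $P$ is $\top$, $\bot$, a basic atom or, in setting I, an equation, then $\sem P_\eta=[P]$. Further,
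\begin{gather*}
\sem{p\,\vec t}_\eta=\eta(p)(\vec t)\qquad\sem{a\,\vec t}_\eta=\hat a(\vec t)\ \text{ for defined }a\qquad\sem{P\circ Q}_\eta=\sem P_\eta\circ\sem Q_\eta\\
\sem{\forall x.P}_\eta=\forall(t\mapsto\sem{P[t/x]}_\eta)\qquad\sem{\exists x.P}_\eta=\exists(t\mapsto\sem{P[t/x]}_\eta)\qquad
\sem{\forall p.P}_\eta=\textstyle\bigcap_f|\sem P_{\eta[p\mapsto f]}|,
\end{gather*}
the last being a non-basic value. In setting II, $\sem{t=t'}_\eta$ is the candidate with the single generator $\refl$ if $t\equiv t'$, and with no generator otherwise. We abbreviate $|\sem P_\eta|_W$ to $|P|^\eta_W$.
\end{definition}

\begin{lemma}\label{lem:interp}
\begin{enumerate}
\item $\sem A_\eta=[A]$, and formulas congruent modulo the basic equations have the same value.
\item If $t=t'$ is marked in $W$, then $|P[t/x]|^\eta_W=|P[t'/x]|^\eta_W$.
\item For every predicate $S$, the map $f:\vec t\mapsto\sem{S\,\vec t}_\eta$ is a predicate value, and $\sem{P[S/p]}_\eta=\sem P_{\eta[p\mapsto f]}$.
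\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is an induction on $A$. Having equal values under all term substitutions and all $\eta$ is a congruence on formulas. It contains the basic equations by the first claim, and it allows congruent terms to be exchanged.

(2) We are in setting I. Call $P$ \emph{$\eta$-basic} if it has no second-order quantifier and $\eta$ gives basic values to its predicate variables. Its instances then have as values the corresponding instances of one basic formula, and Lemma~\ref{lem:basic}(4) applies. If $P$ is not $\eta$-basic, an induction shows that no instance of $P$ has a basic value.

For such $P$ we argue by induction on size, for all $\eta$ and $W$. The case $p\,\vec u$ is extensionality. In the other cases both sides are given by the same clause, whose ingredients agree at all $W'\ge W$ by the induction hypothesis. To treat the instance of a quantifier at a term $u$, first rename $x$ away from $u$.

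(3) The map $f$ is invariant by (1). In setting I it is basic if the body of $S$ is $\eta$-basic, and extensional by (2) otherwise. The equation follows by induction on $P$.
\end{proof}

In setting II we allow the congruence of \NJt\ to have additional equations, provided that they are \emph{valid}: the two sides of each instance have the same value. Congruent formulas then still have equal values.

\begin{theorem}[Adequacy]\label{th:adequacy}
Let $\Gamma\vdash\pi:P$ have a derivation in \NJt, assumed rigid in setting II. If $\alpha\tau\in|Q\tau|^\eta_W$ for each $\alpha:Q$ in $\Gamma$, then $\pi\tau\in|P\tau|^\eta_W$.
\end{theorem}

\begin{proof}
We use induction on the derivation, for all $\eta$, $\tau$ and $W$. We suppose that $\tau$ has already been applied to the last rule, and write $Y$ for the candidate underlying its conclusion. When a premise binds variables, the induction hypothesis covers all its instances by terms and by members of the appropriate candidates, at all $W'\ge W$. Taking $\delta_\bot(\omega)$ for the bound proof variables shows that the frame $D$ of an elimination rule is safe at $W$.

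The cases of hypotheses, conversion, $\pair{}$, $\refl$ and the introduction of $\forall p$ are immediate. The elimination of $\forall p$ follows from Lemma~\ref{lem:interp}(3), and that of $\bot$ from Lemma~\ref{lem:cand}(1). Four cases remain.

\smallskip\noindent\emph{A rule for $\supset,\wedge,\vee,\forall x$ or $\exists x$ whose principal formula has a non-basic value.}
An introduction is a generator, by the induction hypothesis. For an elimination, Lemma~\ref{lem:cand}(3) reduces the problem to $D[I]$ with $I$ a generator at some $W'\ge W$. Its contractum is in $Y_{W'}$, by the definition of generators or by the induction hypothesis for a branch. We conclude by Lemma~\ref{lem:cand}(2).

\smallskip\noindent\emph{The same rules when that value is basic.}
By Definition~\ref{def:values}, the arguments of the connective have values $[A_1],[A_2]$, or $t\mapsto[A[t/x]]$. The introductions, and the eliminations of $\supset,\wedge,\forall$, follow from Lemma~\ref{lem:basic}(1). Here the induction hypothesis is applied with bound variables chosen fresh, and with any discharged hypothesis added to $W$.

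Consider $\delta_\exists(\pi_0,x.\alpha.\pi_1)$ with $\pi_0\in|\exists x.A|_W$. Take $W'\ge W$ and $(E,R)\in Y^\perp_{W'}$, choose $x,\alpha$ fresh, and put $W''=(W',\alpha:A)$. Since $\alpha\in|A|_{W''}$, the induction hypothesis gives $\pi_1\in Y_{W''}$, so $E[\pi_1]\in|R|_{W''}$. By Lemma~\ref{lem:basic}(1), the right-hand side of
\[ E[\delta_\exists(\pi_0,x.\alpha.\pi_1)]\preceq\delta_\exists(\pi_0,x.\alpha.E[\pi_1]) \]
belongs to $|R|_{W'}$. The inequality holds by Lemma~\ref{lem:head}(2). Indeed, under any substitution and inside any stack, the components around $\pi_0$ on the left are subterms of the right-hand side, and the two sides have the same head reducts when $\pi_0$ is replaced by an introduction. Hence the left-hand side is in $|R|_{W'}$, as required. For $\delta_\vee$ the argument is the same, with two branches.

\smallskip\noindent\emph{Equality elimination in setting II.}
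Here $D=\delta_=(\Box;\vec t;\vec\rho;(\vec l_i\Rightarrow\vec\alpha.\pi_i)_i)$. By Lemma~\ref{lem:cand}(3), it suffices to show $D[\refl]\in Y_W$ when $u[\vec t\,]\equiv v[\vec t\,]$. Completeness gives $i,\vec r$ with $\vec t\equiv\vec l_i[\vec r/\vec y_i]$. The induction hypothesis and Lemma~\ref{lem:interp}(1) give $\pi_i[\vec r/\vec y_i][\vec\rho/\vec\alpha]\in Y_W$. For every $\tau'$ we have $\vec t\tau'\equiv\vec l_i[\vec r\tau'/\vec y_i]$, and by rigidity this is the only match up to congruence. So the contraction is stable, and Lemma~\ref{lem:cand}(2) applies.

\smallskip\noindent\emph{Equality elimination in setting I.}
Let $D$ be as above, and let $N:u[\vec t\,]=v[\vec t\,]$ bound the main premise $\pi_0$. Take $W'\ge W$ and $(E,R)\in Y^\perp_{W'}$. Later substitutions may enable any of the branches, so we construct a bound that makes the same case distinction.

Choose the $\vec y_i$ fresh, and let $W_i$ extend $W'$ with fresh marked declarations $\vec e:\vec t=\vec l_i$, one for each entry of $\vec t$. Applying Lemma~\ref{lem:interp}(2) once per entry gives $|C[\vec t\,]|^\eta_{W_i}=|C[\vec l_i]|^\eta_{W_i}$ for each $C$ among $\vec P,Q$. The induction hypothesis for the $i$th branch therefore yields $\pi_i[\vec\rho/\vec\alpha]\in Y_{W_i}$. Consequently some basic proof $W_i\vdash N_i:R$ bounds $E[\pi_i[\vec\rho/\vec\alpha]]$.

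Let $\vec z$ be the free variables of $R$, with $\vec x$ renamed apart from them, and put
\[ D'=\delta_=\big(\Box;\ \vec t,\vec z;\ (\lambda\vec y_i\lambda\vec e.N_i)_i;\ (\vec l_i,\vec z\Rightarrow\vec\gamma.\ \gamma_i\,\vec y_i\,\refl\cdots\refl)_i\big). \]
The tuples $(\vec l_i,\vec z)$ form a csu of $u$ and $v$ over the variables $\vec x,\vec z$. Take $R$ as the conclusion formula of the equality rule, and
\[ \gamma_i:\ \forall\vec y_i.\ x_1=l_{i1}\supset\dots\supset x_n=l_{in}\supset R \]
as its side hypotheses. This gives a basic proof $W'\vdash D'[N]:R$.

Let $G$ be a witness for $E[D]$. We claim that $D'[N]\lhd G$ bounds $E[D[\pi_0]]$. Let $\tau'$ respect $W'$ and suppose $E'[(D'[N]\lhd G)\tau']\in\SN$. Put $E_1=E'[E[D]\tau']$ and $E_2=E'[D'\tau']$. The components of $E_1$ are in $\SN$, and $E_2[\pi_0\tau']\in\SN$ because $N$ bounds $\pi_0$. By Lemma~\ref{lem:head}(2), it remains to show that the head reducts of $E_1[\refl]$ are in $\SN$ if $E_2[\refl]$ is.

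Such a reduct arises from a match $\vec t\tau'\equiv\vec l_i[\vec r/\vec y_i]$. Let $\tau''$ agree with $\tau'$, except that it sends $\vec y_i$ to $\vec r$ and $\vec e$ to $\refl$. Then $\tau''$ respects $W_i$, and the reduct is $E'[E[\pi_i[\vec\rho/\vec\alpha]]\tau'']$. The same match gives $E_2[\refl]\to^+E'[N_i\tau'']$. The latter term is thus in $\SN$, and so is the reduct, by the choice of $N_i$.
\end{proof}

\begin{theorem}[Preservation]\label{th:main}
\begin{enumerate}
\item Let $\equiv$ be generated by equations without fixed points. Then \muNJ\ modulo $\equiv$ is strongly normalizable if and only if \NJe\ modulo $\equiv$ is.
\item Let $\equiv$ be generated by equations without fixed points or equality. Then all rigid proofs of \muNJ\ modulo $\equiv$ are strongly normalizable if and only if \NJ\ modulo $\equiv$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary, since they concern a subset of the proofs. Conversely, work in setting I for (1) and in setting II for (2), so that all basic proofs are in $\SN$. By Lemma~\ref{lem:trans}, it suffices to treat a proof $\pi$ of \NJt, rigid in case (2). Apply Theorem~\ref{th:adequacy} at $W=(\omega:\bot)$, with $\tau$ sending every hypothesis to $\delta_\bot(\omega)$. It shows that $\pi\tau$ is safe at $W$. Its witness is in $\SN$ and the identity respects $W$. Hence $\pi\tau\in\SN$, and so $\pi\in\SN$.
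\end{proof}

The csus that our bounds introduce are rigid if those of the given proof are. Part (1) therefore also holds with both calculi restricted to rigid proofs.

When $\equiv$ comes from a confluent system rewriting terms to terms and atoms to formulas, reduction preserves types and $\bot$ has no closed normal proof \cite[Theorem~1 and Lemma~3]{BN}. For such systems, a closed proof of $\bot$ cannot be strongly normalizable, so Theorem~\ref{th:main} also yields consistency of the proofs it covers.

\section{Recursive Definitions and Counterexamples}\label{sec:rec}

\subsection{Recursive definitions over a normalizing theory}

Theorem~3 of \cite{BN} adds recursive definitions to a congruence that has a syntactic pre-model. For rigid proofs, we can add them to any strongly normalizable theory of plain deduction modulo. Say that an atom \emph{may occur} in $P$ if it results from an atom of $P$ by instantiating the term variables bound above it.

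\begin{theorem}\label{th:rec}
Let $\equiv_0$ be generated by equations between \NJ\ formulas, and let \NJ\ modulo $\equiv_0$ be strongly normalizable. Add new predicate constants and rules $a\,\vec l\rew P$, where $a$ is new and $P$ is any \muNJ\ formula of the extended language. Assume the following.
\begin{enumerate}
\item If $a\,\vec l\rew P$ and $a\,\vec l'\rew P'$ are rules and $\vec l\theta\equiv_0\vec l'\theta'$, then $P\theta\equiv_0P'\theta'$.
\item The new atoms, taken up to congruence of their arguments, have a well-founded order such that, for each rule $a\,\vec l\rew P$ and each $\theta$, every new atom that may occur in $P\theta$ lies below $a\,\vec l\theta$.
\end{enumerate}
Then all rigid proofs of \muNJ\ modulo the extended congruence are strongly normalizable.
\end{theorem}

\begin{proof}
Work in setting II, with the new constants as defined constants. The value of a formula depends on the maps $\hat a$ only at atoms that may occur in it, and the translation $*$ does not change these atoms. We can thus define $\hat a(\vec t)$ on congruence classes by well-founded recursion. If $\vec t\equiv_0\vec l\theta$ for some rule $a\,\vec l\rew P$, choose one such instance and put $\hat a(\vec t)=\sem{(P\theta)^*}$. Otherwise put $\hat a(\vec t)=[\top]$. By (1) and Lemma~\ref{lem:interp}(1), any other applicable instance has the same value. The translated rules are therefore valid, and we conclude as for Theorem~\ref{th:main}.
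\end{proof}

\subsection{Recursion that is not well-founded}

We first recall the hypothesis of~\cite{BN}. A \emph{Girard candidate} is a set of untyped proof terms that is contained in $\SN$, is closed under reduction, and contains every non-introduction whose one-step reducts it contains. A \emph{syntactic pre-model} assigns such a set $\|a\,\vec t\|$ to every atom, open or closed. One puts $\|\top\|=\|\bot\|=\|t=t'\|=\SN$ and
\begin{align*}
\|P\supset Q\|&=\{\pi\in\SN\mid\pi\to^*\lambda\alpha.\pi'\text{ implies }\pi'[\rho/\alpha]\in\|Q\|\text{ for all }\rho\in\|P\|\},\\
\|\forall x.P\|&=\{\pi\in\SN\mid\pi\to^*\lambda x.\pi'\text{ implies }\pi'[t/x]\in\|P[t/x]\|\text{ for all }t\}.
\end{align*}
The clauses for $\wedge,\vee,\exists$ are analogous and monotonic, and we do not need those for fixed points. Congruent formulas must receive the same set. If such a pre-model exists, \muNJ\ modulo $\equiv$ is strongly normalizable \cite[Theorem~2]{BN}.

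We show that it is sometimes enough to have pre-models for finitely many instances of the equations at a time. Assume that terms are first-order. Call $\kappa$ an \emph{index sort} if it has a closed term, $\equiv$ is the identity on its terms, and every function symbol involving $\kappa$ has all its arguments and its result in $\kappa$. An \emph{index instance} of an equation replaces its $\kappa$-variables by closed terms.

\begin{theorem}\label{th:local}
Let $\equiv$ be generated by equations with no fixed points and no quantifiers over the index sort $\kappa$. Suppose that every finite set of index instances generates a congruence with a syntactic pre-model. Then \muNJ\ modulo $\equiv$ is strongly normalizable.
\end{theorem}

\begin{proof}
Take as basic the formulas and proofs of \NJe\ in which no $\kappa$-variable occurs, free or bound, modulo the index instances. A basic proof uses finitely many index instances, so it is in $\SN$ by the theorem just quoted. We run setting I with three changes.

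First, in truth values, interpretations and the statement of Theorem~\ref{th:adequacy}, terms of sort $\kappa$ range over closed terms only. Marks are confined to the other sorts. In a basic predicate value, $A$ may have free $\kappa$-variables among $\vec x$.

Second, a quantifier over $\kappa$ is always interpreted through its generators, and a formula containing one does not count as $\eta$-basic. Fresh variables were needed only for basic quantifiers and for equality elimination, and safety under a $\kappa$-binder is obtained from a closed instance. Hence Lemmas~\ref{lem:basic}--\ref{lem:interp} and all other cases of adequacy keep their proofs.

Third, in equality elimination we deal with the entries of sort $\kappa$ before constructing the bound. These entries of $\vec t$ are closed; substitute them for the corresponding variables in $u,v,\vec P,Q$. Discard the branches whose $\kappa$-entries do not match them, since no substitution can enable those branches. In the remaining branches, instantiate the $\kappa$-variables by the unique match, which is closed. The other entries contain no $\kappa$-variable. They form a csu of the instantiated equation, because any of its unifiers, completed by the $\kappa$-entries of $\vec t$, matches an original branch, and that branch has been kept. Build $W_i$, $N_i$ and $D'$ from this csu. Every head reduct of $E_1[\refl]$ comes from a kept branch, so the argument is unchanged.

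Finally, conclude as in Theorem~\ref{th:main}, with $\tau$ also sending the free $\kappa$-variables to a closed term.
\end{proof}

Our application is a version of Yablo's paradox~\cite{Yab}, which is known to be $\omega$-inconsistent without being inconsistent~\cite{Ket}. Take a sort with symbols $0,s$ and an index sort with a constant $o$ and a unary symbol $f$, with no equations on terms. Let $n$ and $w$ be predicate constants, put $T(k):=\forall m.\ n\,m\supset w\,m\,k$, and consider
\begin{equation}\label{eq:yablo}
w\ 0\ k\rew T(f\,k)\supset\bot\qquad\qquad w\ (s\,m)\ k\rew w\ m\ (f\,k).
\end{equation}
These rules are orthogonal. They terminate, because the second shortens the first argument and the first creates no redex. We also consider the rule that makes $n$ a fixed point of the operator defining $\nat$:
\begin{equation}\label{eq:unfold}
n\,m\rew m=0\vee\exists y.\ m=s\,y\wedge n\,y.
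\end{equation}

\begin{proposition}\label{prop:yablo}
With or without rule~\eqref{eq:unfold}, \muNJ\ modulo \eqref{eq:yablo} is strongly normalizable, and the congruence has no syntactic pre-model.
\end{proposition}

\begin{proof}
A finite set of index instances involves only $k=f^jo$ with $j<L$, for some $L$. Interpret $n$ by the least fixed point of the monotonic map given by~\eqref{eq:unfold}. For $j=L-1,\dots,0$ in turn, define $\|w\,0\,(f^jo)\|$ and $\|w\,(s\,t)\,(f^jo)\|$ by the right-hand sides of~\eqref{eq:yablo}, all other atoms being interpreted by $\SN$. This is a pre-model of those instances, so Theorem~\ref{th:local} applies.

Now suppose that \eqref{eq:yablo} has a pre-model. Let $\gamma$ be a proof variable, which belongs to every Girard candidate, and put
\[ d=\lambda\beta.\ \beta\,0\,\gamma\,(\lambda m\lambda\alpha.\ \beta\,(s\,m)\,\gamma). \]
The rules for $\supset$ and $\forall$ preserve membership in the interpretation \cite[Lemma~5]{BN}. So for $\pi\in\|T(fk)\|$ we have $\pi\,0\,\gamma\in\|T(f^2k)\supset\bot\|$ and $\lambda m\lambda\alpha.\pi\,(s\,m)\,\gamma\in\|T(f^2k)\|$. Hence $d\in\|w\,0\,k\|$ for all $k$. Next, consider the untyped normal term
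\[ h=\lambda\phi\lambda m.\ \delta_=\big(\refl;\ m;\ \phi,d;\ (0\Rightarrow\alpha_1\alpha_2.\ \alpha_2),\ (s\,y\Rightarrow\alpha_1\alpha_2.\ \alpha_1\,\alpha_1\,y)\big). \]
The term $h\,h\,t$ reduces deterministically through non-introductions. It reaches $d$ if $t=0$, it reaches $h\,h\,t'$ if $t=s\,t'$, and it reaches a normal elimination if $t$ is a variable. By induction on $t$, it follows that $h\,h\,t\in\|w\,t\,k\|$ for all $k$.

Thus $g_0=\lambda m\lambda\alpha.h\,h\,m$ lies in $\|T(fk)\|$, and $d\,g_0\in\|\bot\|=\SN$. Put $g_{j+1}=\lambda m\lambda\alpha.g_j\,(s\,m)\,\gamma$. Then
\[ d\,g_j\to g_j\,0\,\gamma\,g_{j+1}\to^*h\,h\,(s^j0)\,g_{j+1}\to^*d\,g_{j+1} \]
for every $j$, a contradiction.
\end{proof}

On congruences generated without fixed points, Theorem~\ref{th:main}(1) is therefore strictly stronger than the theorem of~\cite{BN}, even for finite convergent rewrite systems.

\subsection{The restrictions are needed}

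One might hope to extend Theorem~\ref{th:main}(1) to all equations, by treating the fixed points that they mention as constants with unfolding rules when stating the hypothesis. Proposition~\ref{prop:yablo} and the following fact rule this out.

\begin{proposition}\label{prop:nat}
If $n$ is replaced by $\nat$ in \eqref{eq:yablo}, then $\bot$ has a closed rigid proof in \muNJ.
\end{proposition}

\begin{proof}
Assume $T(fk)$. Its instance at $0$ gives $T(f^2k)\supset\bot$, and its instances at successors give $T(f^2k)$. This proves $\forall k.\,w\,0\,k$. By the second rule, $\forall k.\,w\,m\,k$ implies $\forall k.\,w\,(s\,m)\,k$. Induction on $\nat\,m$ now gives $T(fo)$, which contradicts $w\,0\,o$. The only equations eliminated are $m=0$ and $m=s\,y$.
\end{proof}

The two further restrictions in Theorem~\ref{th:main}(2) are also needed. Take a language whose only terms are variables and a constant $c$.

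\begin{proposition}\label{prop:J}
With equality read as an uninterpreted predicate, \NJ\ is strongly normalizable modulo either of the rules
\[ a\,c\rew\forall x.\ a\,x\supset a\,x\qquad\qquad a\,c\rew\forall x.\ x=c\supset a\,x\supset\bot. \]
Modulo the first, \NJe\ is not strongly normalizable. Modulo the second, $\bot$ has a closed rigid proof in \NJe.
\end{proposition}

\begin{proof}
Translate $a\,x$ to a propositional variable $X$, quantifiers over $x$ to quantifiers over $X$, equations to $\top$, and $a\,c$ to the translation of the right-hand side. This maps \NJ\ proofs, step for step, into second-order propositional natural deduction, which is strongly normalizable~\cite{Gir}.

For the first rule, the tuples $(y)$ and $(c)$ form a non-rigid csu of $x$ and $x$. With $Q=a\,x\supset a\,x$ we obtain
\[ J=\lambda x.\ \delta_=\big(\refl;\ x;\ ;\ (y\Rightarrow\lambda\alpha.\alpha),\ (c\Rightarrow\lambda\alpha.\alpha\,c\,\alpha)\big)\ :\ a\,c, \]
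and $J\,c\,J\to^+J\,c\,J$. For the second rule, instantiating $x$ with $c$ proves $a\,c\supset\bot$. Eliminating $x=c$ then proves the right-hand side, and hence $a\,c$.
\end{proof}

The first loop is that of Girard's $J$ operator~\cite{Gir,HM}, which overlapping unifiers make definable. The first equation holds in simple type theory modulo, with $a$ the truth predicate and $c$ the code of $\forall X.\,X\supset X$. That theory therefore has no syntactic pre-model. Its \NJ\ proofs are strongly normalizable~\cite{DW}, so Theorems~\ref{th:main}(2) and~\ref{th:rec} do apply to it.

\section{Related and Future Work}\label{sec:related}

The calculus studied here, its reductions and the conditions on recursive definitions are due to Baelde and Nadathur~\cite{BN}. Their theorem adapts that of Dowek and Werner~\cite{DW}. Super-consistency~\cite{Dow} and the relative normalization theorem of Dowek and Miquel~\cite{DM} also give sufficient conditions by way of pre-models. Cousineau~\cite{Cou} obtained a sound and complete semantic criterion for minimal deduction modulo, whose connectives are $\supset$ and $\forall$. Like him, we construct an interpretation from the bare fact of normalization. Ours must also interpret connectives that the original theory does not have.

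Blanqui~\cite{Bla} combines inductive types with rewriting in the Calculus of Constructions, under syntactic conditions on the rules. In logics of definitions, recursive definitions have been justified through stratification by Tiu~\cite{Tiu}, by Guermond and Nadathur~\cite{GN}, and by Guermond~\cite{Gue}. Those results rest on ordinal levels for atoms, which Theorems~\ref{th:main} and~\ref{th:local} do not require.

Several of our tools are borrowed. Relating the terms of an extension to terms of a base calculus through a Kripke relation is the idea of Lafont's gluing proof of conservativity~\cite{Laf}. We replace equality of terms there by a termination preorder. Extending the context in each branch of a case analysis recalls the sheaf treatment of sums~\cite{ADHS}, and our candidates are a form of $\top\top$-lifting~\cite{LS}.

Our results do not cover every congruence. Equations may mention fixed points only through Theorem~\ref{th:rec}, and then only rigid proofs are treated. For other such congruences the pre-model criterion of~\cite{BN} is not subsumed, and Proposition~\ref{prop:nat} shows that any exact criterion must take the induction rule into account. It also remains to be seen whether preservation extends to generic quantification and to commuting conversions.

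\end{document}
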